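\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Large deviations for rough volatility\\ with a discontinuous volatility function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the pathwise large deviation principle (LDP) for the rough volatility model $\D S=\sigma(S)f(\hat X,t)\D X$ without assuming that $f$ is continuous. First, we prove the LDP for every locally bounded $f$ with one-sided limits, for all Hurst indices and correlations. The rate function has a new term, given by a cell problem. Second, in the uncorrelated rough case, we show that a good LDP holds if and only if $f$ is locally essentially bounded. Third, for every nonzero correlation, we construct a bounded $f$, smooth except at one point, for which no LDP holds. Finally, we lift the LDPs to the rough path topology of L\'evy's exact modulus and derive the short-time implied volatility.
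\end{abstract}

\section{Introduction}
In a rough volatility model, the volatility of an asset is less regular than a Brownian motion. The short-maturity implied volatility of such a model is usually obtained from a large deviation principle (LDP); see \cite{FZ,JPS,BFGMS}. We consider the It\^o equation
\begin{equation}\label{rvm}
\D S_t=\sigma(S_t)f(\hat X_t,t)\,\D X_t,\qquad \hat X_t=\int_0^t\kappa(t-s)\,\D W_s,
\end{equation}
where $X$ and $W$ are correlated Brownian motions and $\kappa(t)$ behaves like $t^{H-1/2}$.

Fukasawa and Takano \cite{FT} proved an LDP for \eqref{rvm} in the $\alpha$-H\"older rough path topology, $\alpha<1/2$. Their partial rough path integral needs about $1/(2H)$ derivatives of $f$, and they assume $\sigma\in C^3_b$. Takano \cite{Ta} allowed continuous $f$ in one dimension, with $\sigma\in C^4_b$ and the H\"older topology. Gulisashvili \cite{Gu} treated multivariate log-prices with continuous volatility functions, without local volatility, in the uniform topology. Friz and Takano \cite{FrT} recently reached H\"older coefficients for a different equation, driven by fractional Brownian motion. Continuity is essential in all these works. It already excludes a model whose volatility changes regime when $\hat X$ crosses a threshold. LDPs with discontinuous coefficients are known for Markov diffusions \cite{BDE,CS,KS}, but we know of none for \eqref{rvm}.

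The natural question is whether any regularity of $f$ is needed at all. We answer it as follows.
\begin{enumerate}
\item[-] Jumps are always allowed. The LDP holds for all $H\in(0,1)$ and all correlations when $f(\cdot,t)$ has one-sided limits (Theorem~\ref{jump}).
\item[-] If $H<1/2$ and $X,W$ are independent, then $f=f(x)$ needs no regularity. Local essential boundedness is necessary and sufficient (Theorem~\ref{meas}).
\item[-] If $H<1/2$ and the correlation is not zero, one discontinuity of the second kind can destroy the LDP (Theorem~\ref{counter}).
\end{enumerate}
Thus, in the rough case, \emph{the LDP holds for all bounded measurable $f(x)$ if and only if the correlation is zero}. The positive results hold in the rough path topology of L\'evy's modulus and for locally Lipschitz, or even less regular, $\sigma$ (Theorem~\ref{rough}). For continuous $f$ they contain the LDPs for \eqref{rvm} in \cite{FT}. Unlike \cite{Ta,Gu}, we consider only one Gaussian volatility factor and no drift.

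To see what happens at a jump, let $\chi_t=1\{\hat X_t>0\}$. Suppose that $\epsilon W$ stays near zero and that $\chi$ equals one for a fraction $p$ of the time. The integral $\epsilon\int\chi\,\D W$ can still move at a speed $w\ne0$, because $\chi$ can oscillate in step with the noise. The Cauchy--Schwarz inequality shows that this costs at least
\begin{equation}\label{naive}
\Lambda^0(p,w):=\frac{w^2}{2p(1-p)}
\end{equation}
per unit time, with $0/0:=0$. For $w<0$ and $H<1/2$, a feedback that pushes $\hat X$ towards the jump attains this cost. This is the sliding mode familiar from \cite{BDE,CS}. For $H=1/2$, Tanaka's formula forbids $w>0$. For $H<1/2$, however, $w>0$ has a finite cost. We define the true cost by a cell problem, as in homogenization. The main difficulty is the memory of $\hat X$, which we cancel by a small adapted control, so that cells can be cut out and glued together. We compute probabilities through relative entropy, in the spirit of \cite{BD,Le,Ma}, and use no continuity of a solution map.

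Section~2 introduces the cell problem. Section~3 states the LDPs and the counterexample. The proofs are in Section~4, and auxiliary lemmas are in the appendices.

\section{A cell problem for a jump}
\subsection{Definition}
Fix $T>0$. For $H\in(0,1)$ put
\[
\nu:=H+\tfrac12,\qquad \kappa_H(t):=t^{\nu-1}/\Gamma(\nu),\qquad K_Hu:=\kappa_H*u,\qquad Ku:=\kappa*u ,
\]
where $*$ is convolution on the half-line. Our condition on the kernel is
\begin{equation}\label{K}
\kappa=\kappa_H+\kappa_H*r\quad\text{for some } r\in L^2(0,T).
\end{equation}
Then $\hat X$ is continuous, and $\hat X_t$ has positive variance for $t>0$. Let $\mathcal I^a$ be the Riemann--Liouville integral of order $a$, so that $K_H=\mathcal I^\nu$. For $H\le1/2$, condition \eqref{K} holds for $\kappa=g\kappa_H$ with $g$ Lipschitz and $g(0)=1$, because $r=\mathcal I^{1-\nu}[((g-1)\kappa_H)']$ is bounded.

A \emph{control} at noise level $\epsilon>0$ is a filtered probability space with a Brownian motion $W$ and a progressively measurable process $u$ of finite \emph{energy} $\frac12\E\|u\|_2^2$. To a control we attach
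\begin{equation}\label{MZ}
M_t:=\int_0^tu_s\,\D s+\epsilon W_t,\qquad Z_t:=\int_0^t\kappa(t-s)\,\D M_s,\qquad \chi_t:=1\{Z_t>0\}.
\end{equation}

\begin{definition}
A \emph{cell} is a control on $[0,1]$, at any noise level, with $\kappa=\kappa_H$. For $(p,w)\in[0,1]\times\R$, its \emph{error} is
\[
\big(\E\|M\|_\infty^2\big)^{1/2}+\Big|\E\int_0^1\chi_t\,\D t-p\Big|+\Big|\E\int_0^1\chi_tu_t\,\D t-w\Big| .
\]
We define $\Lambda_H(p,w)\in[0,\infty]$ as the limit, as $\delta\searrow0$, of the infimum of the energies of cells with error less than $\delta$.
\end{definition}

The function $\Lambda_H$ is lower semicontinuous by construction.

\begin{proposition}\label{cell}
\begin{enumerate}
\item[(i)] We have $\Lambda_H(p,0)=0$, $\Lambda_H\ge\Lambda^0$, and $\Lambda_H(p,\lambda w)=\lambda^2\Lambda_H(p,w)$ for $\lambda>0$.
\item[(ii)] Let $H<1/2$ and $0<p<1$. Then $\Lambda_H(p,w)=\Lambda^0(p,w)$ for $w\le0$. For $w>0$ we have $\Lambda_H(p,w)=w^2/(2c_H(p))$, where
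\[
\frac2{\pi^2}\sin^2(\pi p)\cos^2\frac{\pi\nu}2\le c_H(p)\le p(1-p).
\]
\end{enumerate}
\end{proposition}

We have no closed form for $c_H$. It drops out of the implied volatility when $f$ is nonnegative and monotone; see Theorem~\ref{short}.

\subsection{Cutting and gluing cells}
A family of controls on $[0,T]$ is \emph{null} if the noise level tends to zero, the energies are bounded, and $\E\|M\|_\infty^2\to0$. The next result says that $\Lambda_H$ is the exact local cost along null families.

\begin{proposition}\label{local}
Assume \eqref{K}.
\begin{enumerate}
\item[(i)] If $(u_n)$ is null and $\E\chi_n\to p$, $\E[\chi_nu_n]\to w$ weakly in $L^2(0,T)$, then
\[
\liminf_n\tfrac12\E\|u_n\|_2^2\ge\int_0^T\Lambda_H(p_t,w_t)\,\D t .
\]
\item[(ii)] Let $p,w$ be measurable with $\int_0^T\Lambda_H(p_t,w_t)\D t<\infty$. There is a null family $(u_\epsilon)$, indexed by the noise level, such that $\limsup\frac12\E\|u_\epsilon\|_2^2\le\int_0^T\Lambda_H(p_t,w_t)\D t$ and
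\[
\E\Big\|\int_0^\cdot(\chi_\epsilon-p)\Big\|_\infty+\E\Big\|\int_0^\cdot(\chi_\epsilon u_\epsilon-w)\Big\|_\infty\to0 .
\]
\end{enumerate}
\end{proposition}

\section{Large deviation}
Let $(W,W^\perp)$ be a standard Brownian motion in $\R\times\R^d$. Let $X:=\rho W+\bar\rho W^\perp$ with $\rho\in\R^d$ and $\bar\rho\in\R^{d\times d}$, and put
\[
Y^\epsilon_t:=\epsilon\int_0^tf(\epsilon\hat X_s,s)\,\D X_s .
\]
Unless stated otherwise, LDPs have speed $\epsilon^{-2}$ and path spaces carry the uniform topology. Let $\mathcal H$ be the space of absolutely continuous paths that start at zero and have derivative in $L^2$.

\subsection{Volatility functions with jumps}
Given $h\in\mathcal H$ and a measurable $p:[0,T]\to[0,1]$, let $\phi:=K\dot h$, $f^\pm_t:=f(\phi_t\pm,t)$, and
\begin{equation}\label{mq}
m:=pf^++(1-p)f^-,\qquad q:=p(f^+)^2+(1-p)(f^-)^2,\qquad\Delta:=f^+-f^- .
\end{equation}

\begin{theorem}\label{jump}
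Assume \eqref{K} with $H\in(0,1)$. Let $f:\R\times[0,T]\to\R$ be Borel and locally bounded, and suppose that the limits $f(x\pm,t)$ exist for all $x,t$. Then $(\epsilon W,Y^\epsilon)$ satisfies the LDP with good rate function
\begin{equation}\label{rate}
I(h,y)=\inf\int_0^T\Big\{\tfrac12\dot h_t^2+\tfrac12|v_t|^2+\Lambda_H(p_t,w_t)\Big\}\D t,\qquad h,y\in\mathcal H,
\end{equation}
and $I=\infty$ otherwise. The infimum is over measurable $(v,p,w)$ such that
\begin{equation}\label{skel}
\dot y=\rho\,(m\dot h+\Delta w)+\sqrt q\,\bar\rho v\quad\text{a.e.}
\end{equation}
If $f(\cdot,t)$ is continuous for every $t$, the term $\Lambda_H$ is absent and \eqref{skel} may be written as $\dot y=f(\phi,t)(\rho\dot h+\bar\rho v)$. In that case \eqref{K} is not needed: any $\kappa\in L^2$ for which $\hat X$ is continuous will do.
\end{theorem}

The jumps may be dense, and they may move with $t$ in any measurable way.

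\subsection{Measurable volatility functions}
For a Borel function $f:\R\to\R$ let $f^*(x):=\lim_{\delta\searrow0}\operatorname{ess\,sup}_{|x'-x|<\delta}|f(x')|$.

\begin{theorem}\label{meas}
Assume \eqref{K} with $H<1/2$, and let $\rho=0$, $\bar\rho\neq0$. Let $f=f(x)$ be Borel, with $\int_0^Tf(\epsilon\hat X_t)^2\D t<\infty$ a.s.\ for each $\epsilon$. Then $(\epsilon W,Y^\epsilon)$ satisfies an LDP with a good rate function if and only if $f\in L^\infty_{\rm loc}(\R)$. The rate function is then
\[
I(h,y)=\inf\Big\{\tfrac12\|\dot h\|_2^2+\tfrac12\|v\|_2^2\ \Big|\ \dot y=f^*(K\dot h)\,\bar\rho v\Big\},\qquad h,y\in\mathcal H,
\]
and $I=\infty$ otherwise.
\end{theorem}

For example, the indicator of an open dense set of arbitrarily small measure has the same rate function as the constant one. The assumption $\rho=0$ cannot be relaxed.

\begin{theorem}\label{counter}
Let $d=T=1$, $\kappa=\kappa_H$ with $H<1/2$, $\rho^2+\bar\rho^2=1$ and $\rho\ne0$. There is a bounded function $f:\R\to\R$, smooth on $\R\setminus\{0\}$, such that neither $Y^\epsilon$ nor $Y^\epsilon_1$ satisfies an LDP with speed $\epsilon^{-2}$, for any rate function. If $\rho^2>1/2$, one can take $\inf f>0$.
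\end{theorem}

For $\rho^2\le1/2$ our example takes negative values, and we leave open whether a positive example exists.

\subsection{The Freidlin--Wentzell LDP in the rough path topology}
Let $f_\epsilon$ be Borel functions converging to $f$ locally uniformly on $\R\times[0,T]$. In this subsection $Y^\epsilon$ is defined with $f_\epsilon$ in place of $f$. Let $\sigma_\epsilon:\R^n\to\R^{n\times d}$ be Borel, with $|\sigma_\epsilon(s)|\le C(1+|s|)$, and suppose that $\sigma_\epsilon$ converges locally uniformly to a continuous $\sigma$. Assume that
\begin{equation}\label{ode}
\dot s=\sigma(s)\dot y,\qquad s_0=S_0,
\end{equation}
has a unique solution for every $y\in\mathcal H$. This holds if $\sigma$ is locally Lipschitz, or if $n=d=1$ and $\sigma$ does not vanish. Let $\mathbb L(y)$ be the canonical level-two lift of $(y,s-S_0)$.

Let $S^\epsilon$ be any weak solution of $\D S^\epsilon=\sigma_\epsilon(S^\epsilon)\D Y^\epsilon$ with $S^\epsilon_0=S_0$. Let $\mathbf R^\epsilon$ be the It\^o lift of $R^\epsilon:=(Y^\epsilon,S^\epsilon-S_0)$. With $\omega(t):=\sqrt{t\log(eT/t)}$, let $\Omega_\omega$ be the space of level-two rough paths at finite distance from zero for
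\[
d_\omega(\mathbf x,\mathbf x'):=\sum_{i=1,2}\ \sup_{s<t}\frac{|x^{(i)}_{st}-x'^{(i)}_{st}|}{\omega(t-s)^i}.
\]
This space is not separable, so upper and lower bounds refer to outer and inner probabilities.

\begin{theorem}\label{rough}
Let $f$ be locally bounded and satisfy the assumptions of Theorem~\ref{jump} or Theorem~\ref{meas}. Then $\mathbf R^\epsilon$ satisfies the LDP on $(\Omega_\omega,d_\omega)$ with the good rate function that equals $\inf_hI(h,y)$ at $\mathbb L(y)$, $y\in\mathcal H$, and is infinite elsewhere.
\end{theorem}

This implies the LDP in every $\alpha$-H\"older rough path topology, $\alpha<1/2$. The modulus is optimal: by L\'evy's theorem, a Brownian path has no modulus $o(\omega)$. For the Brownian rough path, topologies of this kind were used in \cite{FV}.

\subsection{Short-time asymptotics}
Let $n=d=T=1$, $\kappa=\kappa_H$ with $H<1/2$, and $\bar\rho=\sqrt{1-\rho^2}$. Let $S$ be a weak solution of \eqref{rvm}, where $\sigma$ is Borel, of linear growth, and continuous at $S_0$, with $\sigma_0:=\sigma(S_0)>0$. Suppose that $f(\cdot,t)\to f(\cdot,0)$ locally uniformly as $t\to0$. Suppose also that $f(\cdot,0)$ is locally bounded, and that either it has one-sided limits or $\rho=0$. Let $I$ be the rate function for $f(\cdot,0)$, and let $J(z):=\inf\{I(h,y)\mid y_1=z\}$.

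\begin{theorem}\label{short}
\begin{enumerate}
\item[(i)] As $\tau\to0$, the variable $\tau^{H-1/2}(S_\tau-S_0)$ satisfies the LDP with speed $\tau^{-2H}$ and good rate function $J(\cdot/\sigma_0)$.
\item[(ii)] If $f(\cdot,0)$ is nonnegative and monotone, then, in the notation \eqref{mq},
\begin{equation}\label{FZ}
J(z)=\inf_{h,p}\Bigg\{\frac12\|\dot h\|_2^2+\frac{\big(z-\rho\int_0^1m\dot h\,\D t\big)^2}{2\int_0^1(q-\rho^2m^2)\,\D t}\Bigg\}.
\end{equation}
\item[(iii)] Let $S\ge0$, $S_0>0$, $|\rho|<1$ and $z\neq0$. Let $\Pi_\tau$ be the expected payoff of the out-of-the-money option with maturity $\tau$ and strike $S_0+z\tau^{1/2-H}$. Then $\tau^{2H}\log\Pi_\tau\to-J(z/\sigma_0)$. If $0<J(z/\sigma_0)<\infty$, the implied volatility converges to $|z|/(S_0\sqrt{2J(z/\sigma_0)})$.
\end{enumerate}
\end{theorem}

For continuous $f$, \eqref{FZ} is the formula of \cite{FZ,FT}. Part (iii) needs no moment or martingale assumption; for such assumptions see \cite{FGP,BJ}.

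\section{Proofs of main theorems}
We repeatedly use that, for $k\in L^2(0,T)$ and $\delta>0$,
\begin{equation}\label{cpt}
\|k*z\|_\infty\le\delta\|z\|_2+C_{k,\delta}\Big\|\int_0^\cdot z\Big\|_\infty .
\end{equation}
To see this, approximate $k$ in $L^2$ by a $C^1$ function and integrate by parts.

\subsection{Proof of Proposition \ref{cell}}
(i) Multiplying the control and the noise level by $\lambda$ gives the homogeneity. The function $\psi(t)=t^2(p-t)$ lies in $K_H(L^2)$. The cells with $u=\lambda K_H^{-1}\psi$ and noise level $\lambda^2$, $\lambda\to0$, show that $\Lambda_H(p,0)=0$. Along any cells with vanishing error,
\[
\E\int\chi u=\E\int(\chi-p)u+p\,\E M_1,\qquad \E\int(\chi-p)^2\to p(1-p).
\]
The Cauchy--Schwarz inequality gives $\Lambda_H\ge\Lambda^0$.

(ii) Let $w=-\lambda p(1-p)$ with $\lambda>0$. By Girsanov's theorem, at every noise level $\theta$ there is a cell with $u=\lambda(p-\chi)$. Since $uZ\le0$ and $Z=K_Hu+\theta\kappa_H*\D W$, we get $\E\int uK_Hu\le C\theta$. Extending $u$ by zero, we have
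\[
\int_0^1uK_Hu=\frac{\cos(\pi\nu/2)}{2\pi}\int_\R|\xi|^{-\nu}|\hat u(\xi)|^2\,\D\xi .
\]
This form is positive definite because $\nu<1$, and it is weakly continuous on bounded sets because $K_H$ is compact. Hence it has a positive minimum on the weakly compact set $\{|u|\le\lambda,\ \|\int_0^\cdot u\|_\infty\ge\delta\}$. It follows that $\E\|M\|_\infty^2\to0$ as $\theta\to0$. Therefore $\E\int\chi\to p$, $\E\int\chi u\to w$, and the energy tends to $\lambda^2p(1-p)/2=\Lambda^0(p,w)$.

For $w>0$ only the lower bound on $c_H$ remains. The range of $K_H$ is dense, so there are $z_N$ with $K_Hz_N\to1$ in $L^2$ and $\|z_N\|_2=o(N^\nu)$. Take noise level $1/N$ and
\[
u(t)=\cos(Nt+\pi\nu/2)-N^{-\nu}\cos(\pi p)z_N(t).
\]
Since $\int_0^\infty\kappa_H(x)e^{-ix}\D x=e^{-i\pi\nu/2}$, we have $N^\nu Z_t-(\cos Nt-\cos\pi p)\to0$ in measure on $[0,1]\times\Omega$. Thus $\E\|M\|_\infty^2\to0$, $\E\int\chi\to p$, the energy tends to $1/4$, and
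\[
\E\int\chi u\to\frac1{2\pi}\int_{-\pi p}^{\pi p}\cos(x+\pi\nu/2)\,\D x=\frac1\pi\sin(\pi p)\cos\frac{\pi\nu}2 .
\]
This gives the bound.\qed

\subsection{Proof of Proposition \ref{local}}
\textbf{(Step 1) Reduction to $\kappa=\kappa_H$.} Let $u':=u+r*\D M$, and let $M'$ correspond to $u'$. By the stochastic Fubini theorem, $\kappa*\D M=\kappa_H*\D M'$. Conversely, $u=u'+\tilde r*\D M'$, where $\tilde r\in L^2$ solves $\tilde r+r+r*\tilde r=0$. If either family is null, \eqref{cpt} gives $\E\|u-u'\|_2^2\to0$. So both statements transfer from $\kappa_H$ to $\kappa$.

\medskip\noindent\textbf{(Step 2) Proof of (i).} Fix $0<a<b\le T$ and a small $\delta>0$. Lemma~\ref{memory}, rescaled to $[0,a]$, gives an $\mathcal F_a$-measurable function $\zeta_n$ that vanishes on $[0,a]$ and satisfies $\|\zeta_n\|_\infty\le C_{a,\delta}\|M_n\|_\infty$ and
\[
Z_n(t)=\int_a^t\kappa_H(t-s)\big(\D M_n(s)+\zeta_n(s)\,\D s\big),\qquad t\ge a+\delta .
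\]
Let $\delta=\delta_n\to0$ so slowly that $\E\|\zeta_n\|_\infty^2\to0$.

The control $t\mapsto(u_n+\zeta_n)(a+(b-a)t)$, with the rescaled Brownian motion and noise level $\epsilon_n/\sqrt{b-a}$, is a cell. Its indicator is the rescaled $\chi_n$, except on an interval of vanishing length. So its error tends to zero for the averages $(\bar p,\bar w)$ of $(p,w)$ over $[a,b]$. Hence
\[
\liminf_n\frac12\E\int_a^bu_n^2\ge(b-a)\Lambda_H(\bar p,\bar w).
\]
Sum this over the intervals of a dyadic partition, omitting the first, and refine the partition. Lebesgue's differentiation theorem, lower semicontinuity and Fatou's lemma give (i).

\medskip\noindent\textbf{(Step 3) Proof of (ii).} Since $\Lambda_H\ge2w^2$, the function $(p,w,\Lambda_H(p,w))$ is integrable. It is therefore an $L^1$ limit of step functions with values in its range. By a diagonal argument we may assume that $(p,w)=(p_i,w_i)$ on intervals $J_1,\dots,J_N$. Fix $\delta,\gamma\in(0,1)$. For each $i$ choose a cell, at some noise level $\theta_i$, with error less than $\gamma$ and energy at most $\Lambda_H(p_i,w_i)+\gamma$.

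Cover $[0,T]$ by blocks $[t_j,t_{j+1}]$, where $t_0=0$ and $\tau_j:=t_{j+1}-t_j=\epsilon^2/\theta_i^2$ if $t_j\in J_i$. On block $j$ place an independent copy $(W^j,u^j,M^j,\chi^j)$ of cell $i$:
\[
W_{t_j+\tau_jt}-W_{t_j}=\sqrt{\tau_j}\,W^j_t,\qquad u^\circ_{t_j+\tau_jt}=u^j_t,\qquad\chi^\circ_{t_j+\tau_jt}=\chi^j_t .
\]
The increments of $\int u^\circ+\epsilon W$ on that block are $\tau_jM^j$. Let $\zeta^j$ be given by Lemma~\ref{memory} for $M^j$, extended by zero to negative times, and put
\[
u_\epsilon:=u^\circ-\zeta,\qquad\zeta(t):=\sum_j\zeta^j\big((t-t_j)/\tau_j\big).
\]
This control is adapted, because the $j$th term vanishes up to $t_{j+1}$. The blocks that use a given cell are consecutive and of equal length. Therefore
\[
\big(\E\,\zeta(t)^2\big)^{1/2}\le C_\delta\,\gamma N\sum_{k\ge1}k^{-1-\nu}.
\]
After time $t_{j+1}+\delta\tau_j$, the contributions of block $j$ and of $\zeta^j$ to $Z$ cancel. Hence $\chi_\epsilon=\chi^\circ$ outside a deterministic set of measure at most $\delta T+o(1)$.

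The block variables are independent and square integrable. By Doob's inequality, as $\epsilon\to0$ the primitives of $u^\circ$, $\chi^\circ$ and $\chi^\circ u^\circ$ converge uniformly, in $L^2(\PP)$, to deterministic paths. These are within $\gamma T$ of $0$, $\int p$ and $\int w$, respectively. The energy of $u^\circ$ has limit at most $\int\Lambda_H(p,w)+\gamma T$. So all the assertions hold in the limit $\epsilon\to0$, up to an error $O(\sqrt\delta)+O_\delta(\gamma)$. Let $\gamma\to0$, then $\delta\to0$, and take a diagonal family.\qed

\subsection{Proof of Theorem \ref{jump}}
We now use controls $(u,v)$ for the pair $(W,W^\perp)$, with energy $\frac12\E(\|u\|_2^2+\|v\|_2^2)$. The processes $M,Z$ are as in \eqref{MZ}, and
\[
Y:=\int_0^\cdot f(Z_t,t)\big\{(\rho u_t+\bar\rho v_t)\D t+\epsilon\,\D X_t\big\}.
\]
We verify conditions (U) and (L) of Lemma~\ref{crit}.

Suppose that the energies are bounded and that $M_n\to h\in\mathcal H$ in probability. By \eqref{cpt}, $Z_n\to\phi=K\dot h$ uniformly in probability. Put
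\[
\tilde u_n:=u_n-\dot h,\qquad\chi_n:=1\{Z_n>\phi\},\qquad F_n:=f^-+\Delta\chi_n .
\]
Note that $\chi_n$ is the indicator that \eqref{MZ} attaches to $\tilde u_n$. For $t>0$, $Z_n(t)$ has a density by Lemma~\ref{crit}, so $f(Z_n(t),t)-F_n(t)\to0$ in probability. By local boundedness,
\begin{equation}\label{key}
\Big\|Y_n-\int_0^\cdot F_n(\rho u_n+\bar\rho v_n)\,\D t\Big\|_\infty\to0\quad\text{in probability.}
\end{equation}

\medskip\noindent\textbf{(U)} Let $(M_n,Y_n)\to(h,y)$ in probability, with bounded energies, which we may assume to converge. Then $\E\int_0^tu_n\to h_t$. So $h\in\mathcal H$, $\E\tilde u_n\to0$ weakly in $L^2$, and
\begin{equation}\label{split}
\E\|u_n\|_2^2=\|\dot h\|_2^2+\E\|\tilde u_n\|_2^2+o(1).
\end{equation}
Choose $\delta_n\to0$ with $\PP[\|M_n-h\|_\infty\ge\delta_n]\to0$. Set $\tilde u_n$ equal to zero after $|M_n-h|$ first reaches $\delta_n$. This preserves the limit $(h,y)$ and does not increase $\E\|\tilde u_n\|_2^2$. It also makes $(\tilde u_n)$ null.

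Along a subsequence, $\E\chi_n\to p$, $\E[\chi_n\tilde u_n]\to w$ and $\E[F_nv_n]\to z$ weakly in $L^2$. Then $\E F_n\to m$ and $\E F_n^2\to q$ weakly. The integrals in \eqref{key} are bounded in $L^2(\PP)$, so we may take their expectations. This gives $y\in\mathcal H$ and $\dot y=\rho(m\dot h+\Delta w)+\bar\rho z$. For bounded $\psi$,
\begin{equation}\label{dual}
\int(2z\cdot\psi-q|\psi|^2)=\lim_n\E\int(2F_nv_n\cdot\psi-F_n^2|\psi|^2)\le\liminf_n\E\|v_n\|_2^2 .
\end{equation}
Hence $z=\sqrt q\,v$ with $\|v\|_2^2\le\liminf\E\|v_n\|_2^2$. Together with \eqref{split} and Proposition~\ref{local}(i), this proves (U).

\medskip\noindent\textbf{(L)} Let $(v,p,w)$ satisfy \eqref{skel} with finite cost. Attainability is a closed condition, so we may assume that $v=\sqrt q\,\psi$ with $\psi$ bounded. Take $\tilde u_\epsilon$ from Proposition~\ref{local}(ii), add an independent $W^\perp$, and put
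\[
u_\epsilon:=\dot h+\tilde u_\epsilon,\qquad v_\epsilon:=F_\epsilon\psi .
\]
The primitives of $\tilde u_\epsilon$, $\chi_\epsilon-p$ and $\chi_\epsilon\tilde u_\epsilon-w$ tend to zero uniformly, in $L^1(\PP)$. This remains true after multiplying the integrands by a fixed $L^2$ function, as approximation by step functions shows. Thus $\int F_\epsilon u_\epsilon\to\int(m\dot h+\Delta w)$ and $\int F_\epsilon v_\epsilon\to\int\sqrt q\,v$, while $\E\|v_\epsilon\|_2^2\to\|v\|_2^2$. Now \eqref{key} and \eqref{split} give (L).

If $f$ is continuous in $x$, then $\Delta=0$. We discard $\E\|\tilde u_n\|_2^2$ in (U) and take $\tilde u_\epsilon=0$ in (L). Neither Proposition~\ref{local} nor the density of $Z_n(t)$ is then used.\qed

\subsection{Proof of Theorem \ref{meas}}
\textbf{Sufficiency.} Changing $f$ on a null set does not change $Y^\epsilon$. So we may assume that $|f|\le f^*$ everywhere. The function $f^*$ is upper semicontinuous and locally bounded.

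For (U), let $F_n$ be $f(Z_n)$ truncated at $\pm f^*(\phi)$. Then \eqref{key} holds, and $F_n^2\le q:=f^*(\phi)^2$. So \eqref{dual} holds with its equality replaced by $\le$, and (U) follows as before.

For (L), let $G$ be the set of Lebesgue points of $f$. If $x\in G$ and $t>0$, then $f(x+\epsilon\hat X_t)\to f(x)$ in probability. Hence, if $(u,v)$ is deterministic and $v_t=0$ whenever $Ku(t)\notin G$, the point $(\int u,\int f(Ku)\bar\rho v)$ is attainable at cost $\frac12(\|u\|_2^2+\|v\|_2^2)$.

\medskip\noindent\textbf{(Claim)} Let $u\in L^2$, $\phi=Ku$ and $0<\delta<1/4$. There are $u_n\to u$ in $L^2$ and sets $E_n\subset[0,T]$ with $|[0,T]\setminus E_n|\le3\delta T$ such that
\[
Ku_n(t)\in G,\qquad|f(Ku_n(t))|\ge f^*(\phi_t)-1/n,\qquad t\in E_n .
\]
\begin{proof}
Divide $\R$ into intervals of length $1/n$. The core of an interval is the set of its points at distance at least $\delta/n$ from the endpoints. Averaging over translates, we can choose the division so that $\phi$ spends time at most $2\delta T$ outside the cores. In each interval $J$ choose $x_J\in G$ with $|f(x_J)|\ge\operatorname{ess\,sup}_J|f|-1/n$. Let $\Theta_n$ equal $x_J$ on the core of $J$ and be affine between cores. Then $\Theta_n-\mathrm{id}$ is bounded by $1/n$ and is $\delta^{-1}$-Lipschitz. Put
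\[
\psi_n(t):=\min\{1,t/(\delta T)\}\,\big(\Theta_n(\phi_t)-\phi_t\big).
\]
We have $\psi_n(0)=0$, $\|\psi_n\|_\infty\to0$ and $|\psi_n(t)-\psi_n(s)|\le C_\delta(|\phi_t-\phi_s|+|t-s|)$. Since $\nu<1$, dominated convergence shows that the seminorm \eqref{gag} of $\psi_n$ tends to zero. By Lemma~\ref{range}, $u_n:=u+K^{-1}\psi_n\to u$. Let $E_n$ be the set of $t\ge\delta T$ for which $\phi_t$ is in a core.
\end{proof}

Given $v$, choose $v_n$ vanishing off $E_n$, with $|v_n|\le|v|$ and $|f(Ku_n)v_n-f^*(\phi)v|\le|v|/n$ on $E_n$. Let $n\to\infty$ and then $\delta\to0$. Closedness of attainability gives (L).

\medskip\noindent\textbf{Necessity.} Suppose that $f$ is not essentially bounded on $[-R,R]$. For any $A$, the set $\{|f|>A\}$ has a density point $x\in[-R,R]$. Take the control $u=xK^{-1}\min\{1,2t/T\}$, whose energy is at most $CR^2$. Under it, $\int f(Z)^2\ge A^2T/4$ with probability tending to one. By \eqref{ent},
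\[
\liminf_{\epsilon\to0}\epsilon^2\log\PP\Big[\int_0^Tf(\epsilon\hat X_t)^2\D t\ge A^2T/4\Big]\ge-CR^2 .
\]
Given $W$, the variable $Y_T^\epsilon$ is centered Gaussian with covariance $\epsilon^2\bar\rho\bar\rho^\top\int f(\epsilon\hat X)^2$. So $\liminf\epsilon^2\log\PP[|Y^\epsilon_T|\ge A]$ is bounded below uniformly in $A$. This contradicts the upper bound of any LDP with a good rate function.\qed

\subsection{Proof of Theorem \ref{counter}}
We insert small jumps at a sparse sequence of points and then smooth them. For some noise levels the latest jump acts as a true jump and permits sliding. For others the function acts as a continuous one. The main task is to separate the two rates, uniformly in the number of jumps.

Replacing $X$ by $-X$, we assume $\rho>0$. Fix $c\ge0$ with $b:=c\bar\rho^2/\rho^2<1$. If $\rho^2>1/2$, take $c>1$. Put
\[
V:=\sqrt{1+bc},\qquad x_k:=4^{-k},\qquad U_k:=[\tfrac34x_k,\tfrac54x_k].
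\]
Call $g$ \emph{admissible} if $|g|\le1$, $g$ vanishes outside finitely many $U_k$, and $(x-x_k)g(x)\ge0$ on each $U_k$. For $\delta\in(0,1)$ let $f_0$ be smooth and nondecreasing, equal to $\delta c$ on $(-\infty,-\delta]$ and to $c$ on $[0,\infty)$. We consider $f=f_0+g$.

\medskip\noindent\textbf{(Claim 1)} There are $V_2<V$ and $C$, independent of $\delta$ and $g$, with the following property. If $g$ is continuous and admissible, $u,v\in L^2$, $\phi=K_Hu$ and $L^2=\|u\|_2^2+\|v\|_2^2$, then
\begin{equation}\label{gap}
-y_1:=-\int_0^1f(\phi)(\rho u+\bar\rho v)\,\D t\le V_2L+C\delta(1+L).
\end{equation}
\begin{proof}
Let $U$ be a finite union of the $U_k$ outside which $g$ vanishes, and let $A:=\{t\mid\phi_t\notin U\}$. For each $U_k\subset U$, consider those components $J$ of $\{t\mid|\phi_t-x_k|<x_k/2\}$ on which $\phi$ visits $U_k$. These intervals are disjoint and finite in number. Write $k(J)$ for the index, and put $\Theta:=\sum_Jx_{k(J)}1_J$.

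Let $\ell(t):=t^{-\nu}1_{\{t>0\}}/\Gamma(1-\nu)$. If $J$ has endpoints $a<a'$, then $1_J$ is a.e.\ the image under $K_H$ of $\ell(\cdot-a)-\ell(\cdot-a')$, whose $L^1$ norm is at most $C|J|^{1-\nu}$. Since $\phi_0=0$, each $J$ begins with an interval $J'\subset A$ over which $\phi$ changes by $x_{k(J)}/4$. By Lemma~\ref{range}, $x_{k(J)}\le C|J'|^H[\phi]_{J'}$. Hence $\Theta=K_Hz$ with
\[
\|z\|_1\le C\sum_J|J|^{1-\nu}|J'|^H[\phi]_{J'}\le C|A|^H[\phi]_{[0,1]}\le C|A|^HL .
\]
Here we used H\"older's inequality and $(1-\nu)+H+\frac12=1$.

Let $\varsigma:=\sgn(\phi-\Theta)$, so that $\varsigma g(\phi)=|g(\phi)|$. We apply Lemma~\ref{kato} twice: to $u-z$, and to $u$ with $\Phi(x)=\int_0^xf_0\ge-c\delta(1+|x|)$. This gives
\[
\int\varsigma u\ge-C|A|^HL,\qquad\int f_0(\phi)u\ge-C\delta(1+L).
\]
So for $\lambda\ge0$, omitting the argument $\phi$,
\[
-y_1\le\int\big\{(f_0/\rho-\rho f+\lambda\varsigma)u-\bar\rho fv\big\}+C\lambda|A|^HL+C\delta(1+L).
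\]
Since $f_0/\rho-\rho f=f_0\bar\rho^2/\rho-\rho g$ and $0\le f_0\le c$,
\[
(f_0/\rho-\rho f+\lambda\varsigma)^2+\bar\rho^2f^2\le V^2-1+g^2+2\lambda\rho(b-|g|)+\lambda^2 .
\]
The right side is convex in $|g|\in[0,1]$. Checking the two endpoints and using $b<1$, we find $\lambda>0$ for which it is at most some $V_1^2<V^2$. For $\lambda=0$, its integral is at most $V^2-|A|$. By the Cauchy--Schwarz inequality, \eqref{gap} holds with
\[
V_2:=\max_{0\le a\le1}\min\big\{V_1+C\lambda a^H,\sqrt{V^2-a}\big\}<V.\qedhere
\]
\end{proof}

Fix $\delta$, $\gamma<1$ and $z_1,z_2$ with $V_2+2C\delta<z_1<z_2<\sqrt\gamma\,V$. By \eqref{gap}, $-y_1\ge z_1$ forces $L\ge L_0$ for some $L_0>1$. So Theorem~\ref{jump} shows that, for continuous admissible $g$ and all small $\epsilon$,
\begin{equation}\label{low}
\PP[-Y_1^\epsilon\ge z_1]<e^{-1/(2\epsilon^2)} .
\end{equation}

\noindent\textbf{(Claim 2)} There is $k_0$ with the following property. If $g$ is admissible, has one-sided limits, and $g(x_k\pm)=\pm1$ for some $k\ge k_0$, then for all small $\epsilon$,
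\begin{equation}\label{high}
\PP[-Y_1^\epsilon>z_2]>e^{-\gamma/(2\epsilon^2)} .
\end{equation}
\begin{proof}
Choose $\gamma'<\gamma$ and $t_0>0$ with $z_2<(1-t_0)\sqrt{\gamma'}\,V$. Let $\dot h=x_kK_H^{-1}\min\{1,t/t_0\}$, so that $\phi=x_k$ on $[t_0,1]$. Take $p=(1+b)/2$. On $[t_0,1]$ we have $\Delta=2$ and $q=c^2+2bc+1$, and therefore
\[
4\rho^2p(1-p)+\bar\rho^2q=1+bc=V^2 .
\]
By Proposition~\ref{cell}(ii), there are constants $w\le0$ and $v$ with
\[
2\Lambda_H(p,w)+v^2=\gamma',\qquad 2\rho w+\sqrt q\,\bar\rho v=-\sqrt{\gamma'}\,V .
\]
Use them on $[t_0,1]$, and put $w=v=0$ before $t_0$. The cost is at most $(\gamma'+\|\dot h\|_2^2)/2$, and $-y_1\ge(1-t_0)\sqrt{\gamma'}\,V-(c+1)\|\dot h\|_2$. Since $\|\dot h\|_2=O(x_k)$, the lower bound in Theorem~\ref{jump} gives the claim.
\end{proof}

The density of $\hat X_t$ is at most $Ct^{-H}$. By the It\^o isometry, for fixed $\epsilon$ the map $g\mapsto Y^\epsilon_1$ is continuous from $\{|g|\le1\}\subset L^1(\R)$ to $L^2(\PP)$. So, for fixed $\epsilon$, both \eqref{low} and \eqref{high} are open conditions on $g$.

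Start with $g_{k_0-1}=0$. Given a smooth admissible $g_{k-1}$, add to it $\sgn(x-x_k)1\{|x-x_k|<\beta_k\}$, where $0<\beta_k\le x_k/4$. Choose $\epsilon_k<1/k$ for which \eqref{high} holds. Smooth the added term, without enlarging its support, so that the result $g_k$ is admissible and still satisfies \eqref{high} at $\epsilon_k$. Then choose $\epsilon_k'<1/k$ for which $g_k$ satisfies \eqref{low}.

At each stage choose $\beta_k$ so small that $g:=\lim g_k$ stays in all the open sets obtained earlier. Then $f=f_0+g$ is bounded and smooth off zero, and $\inf f>0$ if $c>1$. It satisfies \eqref{high} along $(\epsilon_k)$ and \eqref{low} along $(\epsilon'_k)$. A rate function would have infimum at most $\gamma/2$ on the closed set $\{-y_1\ge z_2\}$, and at least $1/2$ on the larger open set $\{-y_1>z_1\}$. This is impossible.\qed

\subsection{Proof of Theorem \ref{rough}}
\textbf{(Step 1) Localization.} The variable $\|\hat X\|_\infty$ has Gaussian tails. On $\{\|\epsilon\hat X\|_\infty\le N\}$, the semimartingale $\log(1+|S^\epsilon|^2)$ has drift and bracket at most $C_N\epsilon^2$. So \eqref{bern} shows that $R^\epsilon$ satisfies \eqref{loc}. By Lemma~\ref{mod}, $\mathbf R^\epsilon\in\Omega_\omega$ a.s., and $\mathbf R^\epsilon$ is exponentially tight for the uniform distance $d_\infty$. On the same event, the difference between the integrals of $f_\epsilon$ and of $f$ has bracket $o(\epsilon^2)$. These integrals are thus exponentially equivalent, and $Y^\epsilon$ satisfies the LDP with $I_Y(y):=\inf_hI(h,y)$.

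\medskip\noindent\textbf{(Step 2) The uniform topology.} This step uses the idea of Garcia's theorem \cite{Ga}. Let $\mathbf x$ be a continuous rough path whose $Y$-component $y$ is in $\mathcal H$. We claim that if $\mathbf x\ne\mathbb L(y)$, then
\begin{equation}\label{off}
\lim_{\delta\to0}\limsup_{\epsilon\to0}\epsilon^2\log\PP[d_\infty(\mathbf R^\epsilon,\mathbf x)<\delta]=-\infty .
\end{equation}
Write the first level of $\mathbf x$ as $(y,s-S_0)$. Let $\varphi$ be a deterministic step function with $\|\varphi-\sigma(s)\|_\infty<\gamma$. On the event in \eqref{off}, for small $\delta$ and $\epsilon$, we have $\|\sigma_\epsilon(S^\epsilon)-\varphi\|_\infty\le2\gamma$. Moreover, $\int\varphi\,\D Y^\epsilon$ is within $C_\varphi\delta+\gamma\|\dot y\|_1$ of $\int\sigma(s)\D y$.

If $s$ does not solve \eqref{ode}, then $\int(\sigma_\epsilon(S^\epsilon)-\varphi)\D Y^\epsilon$ must exceed a positive constant that does not depend on the small number $\gamma$. After localization by \eqref{loc}, its bracket is $O(\gamma^2\epsilon^2)$. So \eqref{bern} and $\gamma\to0$ give \eqref{off}. If $s$ solves \eqref{ode}, the first level of $\mathbf x$ is absolutely continuous and the second level is not the canonical one. The same argument, applied to $\int R^\epsilon\otimes\D R^\epsilon$, gives \eqref{off}.

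By \eqref{off}, exponential tightness and a finite covering, every $d_\infty$-neighborhood $O$ of $\mathbb L(y)$ satisfies
\[
\lim_{\delta\to0}\limsup_{\epsilon\to0}\epsilon^2\log\PP[\|Y^\epsilon-y\|_\infty<\delta,\ \mathbf R^\epsilon\notin O]=-\infty .
\]
This gives the lower bound $-I_Y(y)$ at $\mathbb L(y)$. The local upper bounds follow from \eqref{off} and the LDP for $Y^\epsilon$. With exponential tightness, we obtain the LDP for $d_\infty$.

\medskip\noindent\textbf{(Step 3) The topology of $d_\omega$.} On a level set $\mathcal K$ of the rate function, $\|\dot y\|_2$ is bounded. By Gronwall's inequality, so is $\|\dot s\|_2$. In the notation of Lemma~\ref{mod}, $\osc_\delta\to0$ uniformly on $\mathcal K$ as $\delta\to0$. Also,
\[
d_\omega(\mathbf x,\mathbf x')\le\sum_{i=1,2}\big(\osc_\delta(\mathbf x)^i+\osc_\delta(\mathbf x')^i\big)+C_\delta\,d_\infty(\mathbf x,\mathbf x') .
\]
Hence $\mathcal K$ is $d_\omega$-compact. Let $\mathcal K'$ be $\mathcal K$ or one of its points, and fix a $d_\omega$-neighborhood of $\mathcal K'$. There is $\eta>0$ such that, for every small $\delta$, this neighborhood contains the intersection of $\{\osc_\delta\le\eta\}$ with a $d_\infty$-neighborhood of $\mathcal K'$. By Lemma~\ref{mod},
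\[
\lim_{\delta\to0}\limsup_{\epsilon\to0}\epsilon^2\log\PP[\osc_\delta(\mathbf R^\epsilon)>\eta]=-\infty .
\]
So both bounds transfer to $d_\omega$.\qed

\subsection{Proof of Theorem \ref{short}}
(i) Let $\epsilon=\tau^H$. By Brownian scaling, $\tilde S_t:=\tau^{H-1/2}(S_{\tau t}-S_0)$ solves the equation of Theorem~\ref{rough}, started at zero, with
\[
f_\epsilon(x,t)=f(x,\tau t),\qquad\sigma_\epsilon(s)=\sigma(S_0+\tau^{1/2-H}s)\to\sigma_0 .
\]
This gives a pathwise LDP for $\tilde S$, and (i) follows by contraction. Note that if $y$ reaches $z$ before time one, then setting $\dot h,v,w$ to zero from that time on gives
\begin{equation}\label{stop}
J(z)\le I(h,y).
\end{equation}

(ii) The right side of \eqref{FZ} is obtained by replacing $\Lambda_H$ by $\Lambda^0$ in \eqref{rate} and minimizing over $v,w$; here we use $q-m^2=p(1-p)\Delta^2$. So it is at most $J(z)$.

For the converse, by changing the signs of $W$ and $X$ we may assume that $f$ is nondecreasing and $z>0$. Take $(h,v,p,w)$ with $y_1=z$ and finite $\Lambda^0$-cost. If $\rho\le0$, replace $w$ by $-|w|$. If $\rho>0$, replace $(\dot h,v,p,w)$ by $(u,|v|,1,0)$, where $u:=(\dot h^2+2\Lambda^0(p,w))^{1/2}$. In the second case $K_Hu\ge\phi$ and
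\[
m\dot h+\Delta w\le\sqrt q\,u,\qquad\sqrt q\le f(K_Hu+,0).
\]
In both cases $y_1$ does not decrease, and the new cost \eqref{rate} equals the old $\Lambda^0$-cost. Now use \eqref{stop}.

(iii) Let $k$ be the strike and $\vartheta$ its hitting time. The nonnegative local martingale $S$ is a supermartingale, so
\[
\E(S_\tau-k)^+\le\E[S_\tau;\vartheta\le\tau]\le k\,\PP[\vartheta\le\tau]\qquad(z>0).
\]
The same final bound is obvious for the put when $z<0$. The pathwise LDP and \eqref{stop} give the upper bound.

For $z>0$ we have $\Pi_\tau\ge\delta\tau^{1/2-H}\PP[\tilde S_1>z+\delta]$, and similarly for $z<0$. The lower bound follows because $J$ is upper semicontinuous away from zero. Indeed, if $y_1\neq0$ at finite cost, the coefficient of $v$ in $\dot y$ is not a.e.\ zero, so a small change of $v$ moves $y_1$ to any nearby value.

Finally, the Black--Scholes price with volatility $a$ has the same asymptotics with rate $z^2/(2a^2S_0^2)$, and it increases with $a$. This gives the implied volatility.\qed

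\appendix
\section{Lemmas from stochastic analysis}
We use the exponential inequality for a continuous local martingale $Q$ in $\R^k$ with $Q_0=0$:
\begin{equation}\label{bern}
\PP[\|Q\|_\infty\ge x,\ \operatorname{tr}\langle Q\rangle_T\le a]\le2k\,e^{-x^2/(2ka)} .
\end{equation}
For a rough path $\mathbf x$ put
\[
|\mathbf x|_{st}:=\max\big\{|x^{(1)}_{st}|,(2|x^{(2)}_{st}|)^{1/2}\big\},\qquad\osc_\delta(\mathbf x):=\sup_{0<t-s\le\delta}\frac{|\mathbf x|_{st}}{\omega(t-s)} .
\]

\begin{lemma}\label{mod}
Let $R^\epsilon$ be continuous local martingales from zero, with It\^o lifts $\mathbf R^\epsilon$ and $\D\operatorname{tr}\langle R^\epsilon\rangle_t=\epsilon^2a^\epsilon_t\,\D t$. For $k\ge0$, $\delta=2^{-k}T$ and $\eta^2\ge CN\epsilon^2$,
\[
\PP[\osc_\delta(\mathbf R^\epsilon)>\eta,\ \|a^\epsilon\|_\infty\le N]\le C\exp\Big(-\frac{(k+1)\eta^2}{CN\epsilon^2}\Big).
\]
In particular, $\mathbf R^\epsilon$ is exponentially tight in the uniform topology if
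\begin{equation}\label{loc}
\lim_{N\to\infty}\limsup_{\epsilon\to0}\epsilon^2\log\PP[\|a^\epsilon\|_\infty>N]=-\infty .
\end{equation}
\end{lemma}
\begin{proof}
Apply \eqref{bern} to the first level and then to the second. This gives
\[
\PP[|\mathbf R^\epsilon|_{st}>x,\ \|a^\epsilon\|_\infty\le N]\le C\exp\big(-x^2/(CN\epsilon^2(t-s))\big).
\]
Take $x=\eta\omega(t-s)/C$, and sum over the $2^j$ dyadic intervals of each level $j\ge k$. By Chen's relation, $|\mathbf x|_{st}$ is subadditive. Every interval is a union of dyadic intervals, at most two of each length, and $\sum_{i\ge j}\omega(2^{-i}T)\le C\omega(2^{-j}T)$. This proves the estimate. The sets $\{\osc_T\le\eta\}$ are compact in the uniform topology, which gives the last assertion.
\end{proof}

A deterministic pair $(h,y)$ is \emph{attainable at cost $c$} if there are controls $(u_\epsilon,v_\epsilon)$, one for each noise level, such that $(M_\epsilon,Y_\epsilon)\to(h,y)$ in probability and the upper limit of the energies is at most $c$. By a diagonal argument, the set of attainable triples $(h,y,c)$ is closed.

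\begin{lemma}\label{crit}
Let $f$ be Borel and locally bounded. The law of $Z_t$ under any control is absolutely continuous with respect to that of $\epsilon\hat X_t$. Moreover, $(\epsilon W,Y^\epsilon)$ satisfies the LDP with good rate function $I$ if the following hold.
\begin{enumerate}
\item[(U)] If $\epsilon_n\to0$, the energies are bounded, and $(M_n,Y_n)$ converges in probability to a deterministic $(h,y)$, then the lower limit of the energies is at least $I(h,y)$.
\item[(L)] If $I(h,y)<c$, then $(h,y)$ is attainable at cost $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use F\"ollmer's description of relative entropy \cite[Proposition~1 and Theorem~2]{Le}. Let $P_\epsilon$ be the law of $\epsilon(W,W^\perp)$. The law $Q$ of $\int(u,v)+\epsilon(W,W^\perp)$ satisfies $\epsilon^2\mathrm{Ent}(Q|P_\epsilon)\le$ energy. Conversely, every $Q$ of finite entropy arises from a control for which equality holds. Stochastic integrals are preserved by absolutely continuous changes of measure. So the law of $(M,Z,Y)$ is that of $(\epsilon W,\epsilon\hat X,Y^\epsilon)$ under $Q$, and the first assertion follows.

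The entropy inequality
\begin{equation}\label{ent}
-\log P_\epsilon(A)\le\frac{\mathrm{Ent}(Q|P_\epsilon)+\log2}{Q(A)}
\end{equation}
and (L) give the lower bound on each ball. Next, suppose that balls $A_n$ shrinking to $(h,y)$ have probability at least $e^{-c/\epsilon_n^2}$, where $\epsilon_n\to0$. Conditioning on $A_n$ gives laws of entropy at most $c/\epsilon_n^2$, so (U) gives $I(h,y)\le c$. This is the local upper bound. The Gaussian tails of $\|\hat X\|_\infty$ give \eqref{loc}, and hence exponential tightness. The LDP follows from \cite[Theorem~4.1.11 and Lemma~1.2.18]{DZ}.
\end{proof}

\section{Lemmas from fractional calculus}
\begin{lemma}\label{memory}
Let $H,\delta\in(0,1)$. To each $M\in C[0,1]$ with $M_0=0$ one can assign, linearly, a function $\zeta\in C[0,\infty)$ that vanishes on $[0,1]$ and satisfies
\[
K_H\zeta(t)=\int_0^1\kappa_H(t-s)\,\D M_s\quad(t\ge1+\delta),\qquad|\zeta(t)|\le C_\delta\|M\|_\infty t^{-1-\nu}.
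\]
\end{lemma}
\begin{proof}
For $t>1$ the integral is $g(t):=\kappa_H(t-1)M_1+\int_0^1\kappa_H'(t-s)M_s\,\D s$. Let $\eta$ be smooth, equal to zero on $[0,1+\delta/2]$ and to one on $[1+\delta,\infty)$. Put $\zeta:=\mathcal I^{2-\nu}(\eta g)''$. Then $K_H\zeta=\eta g$, and $|\zeta|\le C_\delta\|M\|_\infty$ on $[0,3]$.

For the decay we may assume, by density, that $M$ is smooth. Extend $M$ as a constant after time one, and extend $g$ to $[0,1]$ by $g=G'$, where $G:=K_HM$. Then $\mathcal I^{2-\nu}g=\mathcal I^1M$ is affine on $(1,\infty)$. So for $t\ge3$,
\[
\zeta(t)=-\frac{\D^2}{\D t^2}\int_0^2\frac{(t-s)^{1-\nu}}{\Gamma(2-\nu)}(1-\eta(s))G'(s)\,\D s .
\]
Integrate by parts in $s$, and use $|G|\le C\|M\|_\infty$ on $[0,2]$.
\end{proof}

For $H<1/2$ and an interval $J$, let
\begin{equation}\label{gag}
[\phi]_J^2:=\int_J\int_J\frac{|\phi_t-\phi_s|^2}{|t-s|^{1+2\nu}}\,\D s\,\D t .
\end{equation}

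\begin{lemma}\label{range}
Assume \eqref{K} with $H<1/2$. Then $K$ is an isomorphism from $L^2(0,T)$ onto the space of continuous $\phi$ with $\phi_0=0$ and $[\phi]_{[0,T]}<\infty$, normed by $[\phi]_{[0,T]}$. Moreover, $|\phi_t-\phi_s|\le C|J|^H[\phi]_J$ for $s,t\in J$.
\end{lemma}
\begin{proof}
The inequality is the fractional Morrey inequality \cite[Theorem~8.2]{DPV}, rescaled to $J$. It shows that $[\phi]_{[0,T]}$ is equivalent to the Sobolev norm of order $\nu$ on this space. The first assertion for $K_H$ is then \cite[Theorem~2.1]{GLY}. Finally, $Ku=K_H(u+r*u)$, and $u\mapsto u+r*u$ is invertible on $L^2$.
\end{proof}

The last lemma is a one-sided form of the C\'ordoba--C\'ordoba inequality \cite{CC}.

\begin{lemma}\label{kato}
Let $H<1/2$ and $\ell(t)=t^{-\nu}/\Gamma(1-\nu)$. If $\Phi$ is smooth and convex, $\Phi(0)=0$ and $\Phi'$ is bounded, then for $z\in L^2(0,1)$ and $\psi=K_Hz$,
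\[
\int_0^1\Phi'(\psi)z\,\D t\ge\int_0^1\ell(1-t)\Phi(\psi_t)\,\D t .
\]
Moreover, $\int_0^1\sgn(K_Hz)z\,\D t\ge0$ for all $z\in L^1(0,1)$.
\end{lemma}
\begin{proof}
Let $z\in C_c^\infty(0,1)$, and extend $\psi$ by zero to negative times. Then
\[
z(t)=(\ell*\psi)'(t)=\int_0^\infty(\psi_t-\psi_{t-s})|\ell'(s)|\,\D s .
\]
By convexity, $\Phi'(\psi)z\ge(\ell*\Phi(\psi))'$. Integrate, and pass to the limit in $L^2$. If $\Phi\ge0$, the inequality $\int\Phi'(\psi)z\ge0$ also passes to limits in $L^1$. Take $\Phi(x)=\sqrt{x^2+\delta^2}-\delta$ and let $\delta\to0$.
\end{proof}

\renewcommand\refname{Bibliography}
\end{document}
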